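\documentclass[aps,floats]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{On the finite-time singularities of the vectorial tree model for the Richardson cascade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Monthus has extended the Desnyanski-Novikov shell model to 3D velocity vectors on a tree of nested cells, with conservation of energy and angular momentum, and has left its dynamical properties open. We prove that in this model every non-zero smooth inviscid flow cascades to infinitely small scales in finite time, whatever its signs, its vorticity and its spatial heterogeneities. For all these flows: (i) the lifetime is at most the global turnover time, up to a logarithmic factor; (ii) the largest velocity gradient diverges at the self-similar rate $1/(T_*-t)$, up to a logarithm; (iii) the velocity becomes unbounded in a H\"older norm of exponent strictly below one; (iv) with a small viscosity and sufficiently smooth data, the gradients reach a power of the Reynolds number. The results hold in the range $|\beta|<4|\alpha|$ of the two couplings, which contains both the original model and the choice $\alpha=64\beta$ that restores the Liouville property on the tree. The smoothness threshold is optimal, and so is the range of couplings up to its endpoints.
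\end{abstract}

\maketitle

\section{Introduction}

Shell models reduce the cascade of fully developed turbulence \cite{frisch} to ordinary differential equations with one velocity per length-scale (see the survey \cite{survey}). With nearest-neighbor interactions, energy conservation leaves two couplings, the Desnyanski-Novikov coupling $\alpha$ \cite{DN} and the Obukhov coupling $\beta$ \cite{obu}. Numerical studies indicate that the small scales are first reached by self-similar pulses, which produce a singularity at a finite time $T_*$ in the absence of viscosity \cite{siggia,dombre,mailybaev}.

Rigorous results of this kind concern mainly scalar velocities. For $\beta=0$, blow-up was proved by Katz and Pavlovi\'c \cite{KP} and extended to all non-zero data by Kiselev and Zlato\v{s} \cite{KZ}, while positive solutions on a tree are analyzed in \cite{BBFM}. A related 3D vector model blows up for particular data \cite{FP}, and its treatment reduces to scalar equations \cite{waleffe}. For $\alpha=0$, smooth solutions are instead global \cite{KZ,DY}. With both couplings, the closest result is due to Jeong and Li \cite{JL}: non-negative scalar data on the one-dimensional lattice blow up in the enstrophy norm when $0\leq\beta<12\alpha/5$, in the normalization used below. Recently, a viscous blow-up has been announced for particular data at very large $\beta/\alpha$ \cite{CDP}. For the GOY and Sabra models, Kim \cite{kim} has given a computer-assisted proof of blow-up at the rate $1/(T_*-t)$ for an open set of data.

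Building on the tree models of \cite{benzi}, Monthus \cite{monthus} has generalized the Desnyanski-Novikov model to 3D velocity vectors on a scale-spatial tree, so as to include vorticity and spatial heterogeneities. That work derives the equations and their conservation laws, and ends with the question of their dynamical properties, in particular of the pulses. It does not show that the model produces a cascade. The scalar proofs do not apply, since the energy current has no fixed sign and the conservation of angular momentum creates stable steady states.

Our aim is to prove that the cascade nevertheless occurs for \emph{every} non-zero smooth initial condition, and to control its speed. The argument combines a borderline Lyapunov function attached to each cell with an estimate for the front of the cascade along a random branch of the tree.

Section \ref{sec_model} defines the model and states the results. Section \ref{sec_steady} describes the steady states that limit them. The Lyapunov function is derived in section \ref{sec_subtree}, and the front is studied in section \ref{sec_front}. These tools give the lifetime in section \ref{sec_life}, the blow-up rates in section \ref{sec_rate}, and the effects of viscosity and forcing in section \ref{sec_visc}. Section \ref{sec_conclusion} contains the conclusions, and Appendix \ref{app} recalls the local existence theory.

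\section{Revisiting the vectorial model on the scale-spatial tree}
\label{sec_model}

\subsection{Dynamics for the velocities}

A cell $j$ of generation $|j|=n$ has size $l_n=l_02^{-n}$ and carries a velocity $\vec v_j$. It has one parent $p$ and $b$ children $c$, and $\langle\,\cdot\,\rangle$ denotes the arithmetic mean over these children. Three-dimensional space corresponds to $b=8$ and the one-dimensional lattice to $b=1$, but any $b\geq1$ is allowed. The root is denoted by $\varnothing$, and all the variables of its parent are zero by convention.

With $\vec1=(1,1,1)$, the advection factor and the vorticity of \cite{monthus} are
\begin{eqnarray}
a_j=\frac{\vec1\cdot\vec v_j}{l_n},\qquad \vec\omega_j=\frac{\vec1\times\vec v_j}{l_n}.
\end{eqnarray}
We consider the dynamics
\begin{eqnarray}
\frac{d\vec v_j}{dt}=\big[\beta a_p-\alpha\langle a_c\rangle\big]\vec v_j
+\big[\alpha\vec v_p^{\,2}-\beta\langle\vec v_c^{\,2}\rangle\big]\frac{\vec1}{l_n}
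+\Big[4\alpha\vec\omega_p-\frac{\beta}{4}\langle\vec\omega_c\rangle\Big]\times\vec v_j
-\frac{3\nu}{l_n^2}\vec v_j+\delta_{j,\varnothing}\vec f .
\label{model}
\end{eqnarray}
The final model of \cite{monthus} is the case $\alpha=\beta=1$, $b=8$. Velocities parallel to $\vec1$ obey the scalar tree model of \cite{monthus} with couplings $(\alpha,\beta)$. For $\alpha\neq0$, the rescaling $\vec v\to\alpha\vec v$ replaces $(\alpha,\beta)$ by $(1,\beta/\alpha)$, so we set $\alpha=1$ from now on.

\subsection{Dynamics for the velocity gradients}

The pair $z_j=(a_j,\vec\omega_j)$ determines $\vec v_j$ and plays the role of the velocity gradient, with
\begin{eqnarray}
|z_j|^2\equiv a_j^2+\vec\omega_j^{\,2}=\frac{3\vec v_j^{\,2}}{l_n^2}.
\end{eqnarray}
Take the scalar and vector products of Eq. \ref{model} with $\vec1/l_n$. For any $\vec W$ orthogonal to $\vec1$, one has $\vec1\cdot(\vec W\times\vec v_j)=-l_n\vec W\cdot\vec\omega_j$ and $\vec1\times(\vec W\times\vec v_j)=l_na_j\vec W$. With $\nu_0=3\nu/l_0^2$, and omitting the force, this gives
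\begin{eqnarray}
\dot a_j&=&4a_p^2+\beta a_pa_j+4\vec\omega_p\cdot(\vec\omega_p-\vec\omega_j)
-\Big\langle a_ja_c+\frac{\beta}{4}a_c^2+\frac{\beta}{4}\vec\omega_c\cdot(\vec\omega_c-\vec\omega_j)\Big\rangle-\nu_04^{|j|}a_j ,
\label{adyn}\\
\dot{\vec\omega}_j&=&4a_j\vec\omega_p+\beta a_p\vec\omega_j
-\frac14\big\langle4a_c\vec\omega_j+\beta a_j\vec\omega_c\big\rangle-\nu_04^{|j|}\vec\omega_j .
\label{wdyn}
\end{eqnarray}
Up to constant factors, the total energy is $\sum_j(4b)^{-|j|}|z_j|^2$ and the total angular momentum is $\sum_j(4b)^{-|j|}\vec\omega_j$.

\subsection{Dynamics for the phase-space volume}

For $\nu=0$, the three variables of the cell $j$ contribute $3(\beta a_p-\langle a_c\rangle)$ to the phase-space divergence. In the sum over cells, a bulk variable $a_j$ appears $b$ times as a parent, and once as a child with weight $1/b$. Its total coefficient is $3(b\beta-1/b)$, so the Liouville condition in the bulk reads
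\begin{eqnarray}
\beta=\frac{1}{b^2}.
\label{liouville}
\end{eqnarray}
The value $\beta=1$, derived in \cite{monthus} for $b=1$, must therefore be replaced by $\beta=1/64$ if one wants this property for $b=8$. Everything below applies to both values.

\subsection{Statement of the results}

Regularity is measured by the norms
\begin{eqnarray}
\|z\|_s=\sup_j\,2^{s|j|}|z_j| .
\end{eqnarray}
A finite $\|z\|_s$ means $|\vec v_j|=O(l_n^h)$ with the H\"older exponent $h=1+s$, and $\|z\|_0$ is the largest gradient. We fix $s>0$. A solution is called regular on $[0,T]$ if $\|z(t)\|_s$ is bounded there, and $T_*$ is the maximal time of regularity (Appendix \ref{app}). The initial condition enters through the two rates
\begin{eqnarray}
U=\Big(\sum_j(4b)^{-|j|}|z_j(0)|^2\Big)^{1/2},\qquad S_0=2\|z(0)\|_s\geq U ,
\end{eqnarray}
where $1/U$ is the turnover time built on the total energy.

The positive constants $C,c$, which may change from line to line, depend only on $\beta$ and $s$. The constants $K$ may also depend on the initial condition, but not on the time or the viscosity.

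\medskip
\noindent{\bf Theorem.} {\it Let $|\beta|<4$, $b\geq1$ and $s>0$. There is an exponent $q=q(\beta,s)\geq1$ such that the following holds for every initial condition with $0<\|z(0)\|_s<\infty$.

(i) For $\nu=0$ and $\vec f=0$, the solution blows up at a time
\begin{eqnarray}
T_*\leq T_1\equiv\frac{C}{U}\Big[1+\ln\frac{S_0}{U}\Big].
\label{res_time}
\end{eqnarray}

(ii) For $t$ close enough to $T_*$, this solution satisfies
\begin{eqnarray}
\frac{c}{T_*-t}\leq\|z(t)\|_0\leq\frac{C}{T_*-t}\ln\frac{T_*}{T_*-t},
\qquad \|z(t)\|_s\leq\frac{K}{(T_*-t)^q}.
\label{res_rate}
\end{eqnarray}

(iii) Its H\"older norm of exponent $h=1-\gamma$, with $\gamma=s/(2q)>0$, diverges at the same time:
\begin{eqnarray}
\|z(t)\|_{-\gamma}\geq K^{-1}(T_*-t)^{-1/2}.
\label{res_rough}
\end{eqnarray}

(iv) For $s>2$, $\vec f=0$ and all small enough $\nu>0$, there is a time $t\leq T_1$ at which the viscous solution is still regular and
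\begin{eqnarray}
\|z(t)\|_0\geq K^{-1}\nu^{-1/q}.
\label{res_visc}
\end{eqnarray}

(v) For $\nu=0$, no solution stays regular forever under a constant force $\vec f\neq0$, or under a continuous force that injects a constant power $\epsilon>0$.}

\section{Steady states of the inviscid unforced dynamics}
\label{sec_steady}

\subsection{Optimality of the hypotheses}

For $\nu=0$, Eqs \ref{adyn} and \ref{wdyn} admit the rigid rotations
\begin{eqnarray}
a_j=0,\qquad\vec\omega_j=\vec\Omega\quad\mbox{for all } j
\label{rigid}
\end{eqnarray}
as steady states. They have $\|z\|_0<\infty$, so the theorem fails for $s=0$. By the Cauchy-Schwarz inequality they are the unique minimizers of the energy at given angular momentum, which makes them stable in the energy norm.

For $\beta\neq0$, another steady state is
\begin{eqnarray}
a_j=a_\varnothing\Big(-\frac4\beta\Big)^{|j|},\qquad\vec\omega_j=0 .
\end{eqnarray}
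When $|\beta|>4$, it has $\|z\|_s<\infty$ for $0<s\leq\log_2(|\beta|/4)$. Blow-up for all $s>0$ therefore cannot hold when $|\beta|>4$.

\subsection{Link with the method used for scalar models}

The proof of Jeong and Li \cite{JL} uses a linear observable with decreasing weights, which on the tree reads $H_\mu=\sum_j(\mu/b)^{|j|}a_j$ with $0<\mu<1$. Its derivative is bounded below by a positive quadratic form, and the summability of $\mu^n$ turns this into a Riccati inequality $\dot H_\mu\geq {\rm const}\,H_\mu^2$.

With vorticity, $H_\mu$ is not even monotonic. For $\beta\geq0$, the configuration $a_j=0$, $\vec\omega_j=\rho^{|j|}\vec\Omega$ with $1<\rho<\mu^{-1/2}$ gives
\begin{eqnarray}
\dot H_\mu=-\frac{(\rho-1)(4\mu+\beta\rho/4)}{1-\mu\rho^2}\,\vec\Omega^{\,2}<0 ,
\end{eqnarray}
and the sign is unchanged by a truncation at a high generation. We will use the borderline value $\mu=1$, where monotonicity is recovered for smooth flows. The weights are then no longer summable, so the number of active generations has to be controlled as well.

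\section{Dynamics for observables summed over a subtree}
\label{sec_subtree}

We consider a solution that is regular on $[0,T]$, and we assume $s>2$ whenever $\nu>0$. The series below and their time derivatives then converge uniformly. The force is zero until section \ref{sec_force}.

\subsection{Random branches}

Starting from a cell $j$, let $j_0=j,j_1,j_2,\dots$ be the descending branch obtained by choosing each child uniformly, and let $\mathbb E$ be the corresponding average. It is the spatial average over the points of the cell $j$. We write $z_m=(a_m,\vec\omega_m)$ for $z_{j_m}$, and $z_{-1}=z_p$. Under $\mathbb E$, the mean over the children of $j_m$ can be replaced by the value at $j_{m+1}$.

\subsection{Dynamics for the energy contained in a cell}

The energy of all the motions inside $j$ is measured by
\begin{eqnarray}
r_j^2\equiv\mathbb E\sum_{m\geq0}4^{-m}|z_m|^2=|z_j|^2+\frac14\langle r_c^2\rangle .
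\label{rdef}
\end{eqnarray}
Thus $r_\varnothing(0)=U$. Moreover $|z_j|\leq r_j\leq2^{1-s|j|}\|z\|_s$, and $r_j\leq2\|z\|_0$. We will use the running maximum
\begin{eqnarray}
S(t)\equiv\max\Big(S_0,\ \sup_{t'\leq t}\ \sup_j2^{s|j|}r_j(t')\Big),\qquad S(0)=S_0 .
\label{Sdef}
\end{eqnarray}
Eqs \ref{adyn} and \ref{wdyn} give the energy balance
\begin{eqnarray}
\frac{d|z_j|^2}{dt}=J_j-\frac14\langle J_c\rangle-2\nu_04^{|j|}|z_j|^2,
\qquad J_j=8a_j|z_p|^2+2\beta a_p|z_j|^2 .
\end{eqnarray}
The internal currents cancel in Eq. \ref{rdef}, so that
\begin{eqnarray}
\frac{dr_j^2}{dt}=J_j-2\nu_04^{|j|}\,\mathbb E\sum_{m\geq0}|z_m|^2\ \leq\ 8|a_j||z_p|^2+8|a_p||z_j|^2 .
\label{r2dyn}
\end{eqnarray}
In particular, wherever $r_j>0$,
\begin{eqnarray}
\dot r_j\leq4|z_p|\big(|z_p|+|z_j|\big).
\label{rdyn}
\end{eqnarray}
Such tail energies are classical for scalar models \cite{KP,KZ}. Their advantage here is that these bounds involve only a cell and its parent, so they close along a single branch.

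\subsection{Dynamics for the total advection factor of a cell}

The Lyapunov function of the cell $j$ is
\begin{eqnarray}
A_j\equiv\mathbb E\sum_{m\geq0}a_m,\qquad\mbox{with}\quad|A_j(0)|\leq CS_0 .
\end{eqnarray}
Summing Eq. \ref{adyn} along the branch gives $\dot A_j=\mathbb E[Q^a+Q^\omega]-V_j$. The viscous term is bounded, for $s>2$, by
\begin{eqnarray}
|V_j|=\nu_0\Big|\mathbb E\sum_{m\geq0}4^{|j|+m}a_m\Big|\leq C\nu_0S(t).
\label{Vbound}
\end{eqnarray}

The contribution of the advection factors is
\begin{eqnarray}
Q^a=4\sum_{m\geq-1}a_m^2-\frac\beta4\sum_{m\geq1}a_m^2+\beta a_{-1}a_0+(\beta-1)\sum_{m\geq0}a_ma_{m+1}.
\end{eqnarray}
We use $|\beta a_{-1}a_0|\leq3a_{-1}^2+\frac43a_0^2$ and $2|a_ma_{m+1}|\leq a_m^2+a_{m+1}^2$. The remaining coefficient of $a_{-1}^2$ is $1$, and that of $a_0^2$ is $\frac83-\frac12|\beta-1|\geq\frac16$. For $m\geq1$, the coefficient of $a_m^2$ is $4-\frac\beta4-|\beta-1|\geq\frac34(4-|\beta|)$. Hence
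\begin{eqnarray}
Q^a\geq\kappa\sum_{m\geq-1}a_m^2,\qquad\kappa\equiv\frac{4-|\beta|}{24}>0 .
\end{eqnarray}

In terms of the increments $\vec d_m=\vec\omega_m-\vec\omega_{m-1}$, the contribution of the vorticities is
\begin{eqnarray}
Q^\omega&=&2\sum_{m\geq0}\big(\vec\omega_{m-1}^{\,2}-\vec\omega_m^{\,2}+\vec d_m^{\,2}\big)
-\frac\beta8\sum_{m\geq1}\big(\vec\omega_m^{\,2}-\vec\omega_{m-1}^{\,2}+\vec d_m^{\,2}\big)\nonumber\\
&=&2\vec\omega_{-1}^{\,2}+\frac\beta8\vec\omega_0^{\,2}+2\vec d_0^{\,2}+\Big(2-\frac\beta8\Big)\sum_{m\geq1}\vec d_m^{\,2}
\ \geq\ \vec\omega_{-1}^{\,2}+\sum_{m\geq0}\vec d_m^{\,2}.
\end{eqnarray}
The last step uses $\vec\omega_0^{\,2}\leq2\vec\omega_{-1}^{\,2}+2\vec d_0^{\,2}$. The telescoping uses $\vec\omega_m\to0$, which is exactly what distinguishes smooth flows from the rigid rotations of Eq. \ref{rigid}.

Adding the two contributions, we obtain
\begin{eqnarray}
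\dot A_j\geq\kappa D_j-|V_j|,\qquad
D_j\equiv|z_p|^2+\mathbb E\sum_{m\geq0}\big(a_m^2+\vec d_m^{\,2}\big).
\label{mono}
\end{eqnarray}
So for $\nu=0$, the observable $A_j$ of every cell is non-decreasing, whatever happens in the rest of the tree.

\subsection{Link between the two observables}

Since $\vec\omega_m=\vec\omega_{-1}+\vec d_0+\dots+\vec d_m$, the Cauchy-Schwarz inequality gives $\mathbb E|z_m|^2\leq(m+2)D_j$. With $\sum_{m\geq0}(m+2)4^{-m}=28/9$, it follows that
\begin{eqnarray}
|z_j|^2\leq2D_j,\qquad r_j^2\leq4D_j .
\label{poincare}
\end{eqnarray}
Eq. \ref{rdyn} then gives $\dot r_j\leq4(1+\sqrt2)D_j\leq10D_j$, and therefore
\begin{eqnarray}
r_j(t)\leq S_0+10\int_0^tD_j\,dt' .
\label{cost}
\end{eqnarray}
Together with Eq. \ref{mono}, this says that a cell cannot receive energy without an irreversible increase of $A_j$.

\section{Dynamics for the front of the cascade}
\label{sec_front}

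In this section the cell $j$ is fixed, and we write $A=A_j$, $D=D_j$ and $r_m=r_{j_m}$.

\subsection{Position of the front}

Let $B(t)>0$ be any non-decreasing $C^1$ function, which serves as a reference amplitude. Along each branch we define
\begin{eqnarray}
G=B^2+\sum_{m\geq0}2^{sm}r_m^2,\qquad X=\ln\frac{G}{B^2}\geq0,\qquad g=\Big(\sum_{m\geq-1}a_m^2\Big)^{1/2}.
\end{eqnarray}
Then $\mathbb Eg^2\leq D$, and
\begin{eqnarray}
|a_m|\leq r_m\leq Be^{X/2}\,2^{-sm/2}.
\label{tail}
\end{eqnarray}
The amplitudes on this branch are thus below $B$ beyond the depth $X/(s\ln2)$. We measure the mean depth of this front by
\begin{eqnarray}
N\equiv1+\mathbb EX\ \leq\ 1+\ln\Big(1+C\,\frac{4^{-s|j|}S^2(t)}{B^2}\Big),
\label{Ndef}
\end{eqnarray}
where the bound follows from $r_m\leq2^{-s(|j|+m)}S(t)$. The logarithm is taken before the average, so that rare fast branches do not dominate $N$.

\subsection{Speed of the front}

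Applying Eq. \ref{r2dyn} to each cell of the branch gives
\begin{eqnarray}
\frac{d}{dt}\sum_{m\geq0}2^{sm}r_m^2&\leq&8|a_0||z_p|^2+8\sum_{m\geq1}2^{sm}|a_m|r_{m-1}^2+8\sum_{m\geq0}2^{sm}|a_{m-1}|r_m^2\nonumber\\
&\leq&8|z_p|^2\sqrt G+8(2^s+1)\,g\,G .
\end{eqnarray}
The variation of $B$ contributes $2B\dot B(G^{-1}-B^{-2})\leq0$ to $\dot X$. We divide by $G$, use $\sqrt G\geq B$, and average with $\mathbb Eg\leq\sqrt D$. The result is
\begin{eqnarray}
\dot N\leq C_1\sqrt D+\frac{8|z_p|^2}{B},\qquad C_1=8(2^s+1).
\label{speed}
\end{eqnarray}

\subsection{Bound on the total advection factor}

Choose an integer $m_0=m_0(s)\geq1$ with $\sum_{m\geq m_0}2^{-sm/2}\leq\frac12$, and set $k=m_0+\lceil X/(s\ln2)\rceil$ on each branch. Eq. \ref{tail} gives $\sum_{m\geq k}|a_m|\leq B/2$, while $\sum_{0\leq m<k}|a_m|\leq g\sqrt k$. Since $\mathbb Ek\leq CN$, the Cauchy-Schwarz inequality yields
\begin{eqnarray}
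|A|\leq C\sqrt{ND}+\frac B2 .
\label{logineq}
\end{eqnarray}
This is a version on random branches of the logarithmic inequality of Brezis and Gallou\"et \cite{BG}.

\subsection{Local criterion for a singularity}

Suppose that for some $M>0$ and some $t_0<T$,
\begin{eqnarray}
A(t)\geq B(t)\equiv M+\kappa\int_{t_0}^tD\,dt'\qquad\mbox{for } t_0\leq t\leq T .
\label{hyp}
\end{eqnarray}
We take this $B$ as the reference amplitude. Eq. \ref{logineq} gives $B\leq C\sqrt{ND}$. Since $\dot B=\kappa D$, this has the two consequences
\begin{eqnarray}
\dot B\geq\frac{cB^2}{N},\qquad\sqrt D\leq C\sqrt N\,\frac{\dot B}{B}.
\label{riccati}
\end{eqnarray}
Insert the second one in Eq. \ref{speed}, together with $|z_p|^2\leq D$ and $N\geq1$. This gives $\dot N\leq C\sqrt N\,\dot B/B$, and thus
\begin{eqnarray}
\sqrt{N(t)}\leq\sqrt{N(t_0)}+C\ln\frac{B(t)}{M}.
\end{eqnarray}
The front therefore advances too slowly to stop the Riccati growth of $B$. Integrating the first inequality of Eq. \ref{riccati}, we find
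\begin{eqnarray}
T-t_0\leq C\int_M^\infty\Big[N(t_0)+\ln^2\frac BM\Big]\frac{dB}{B^2}\leq C\,\frac{N(t_0)}{M}.
\label{noreturn}
\end{eqnarray}

\section{Lifetime of regular solutions}
\label{sec_life}

\subsection{Regime of negligible viscosity}

To treat $\nu=0$ and $\nu>0$ together, we assume in sections \ref{sec_life} and \ref{sec_rate} that
\begin{eqnarray}
\nu_0S(T)(1+UT)\leq\delta U^2 ,
\label{weak}
\end{eqnarray}
where $\delta=\delta(\beta,s)\leq1/4$ is a small positive constant. This is automatic for $\nu=0$.

We work with the root, for which $z_p=0$ and $J_\varnothing=0$. For $\nu=0$, Eq. \ref{r2dyn} gives $r_\varnothing=U$. For $\nu>0$, the bounds $|z_m|\leq2^{-sm}S$ and $\mathbb E|z_m|\leq2^mr_\varnothing$ with $s>2$ give $\mathbb E\sum_m|z_m|^2\leq2Sr_\varnothing$, and hence $\dot r_\varnothing\geq-2\nu_0S$. In both cases $r_\varnothing\geq U/2$ on $[0,T]$.

Eq. \ref{poincare} now bounds $D=D_\varnothing$ from below, and Eq. \ref{Vbound} gives $|V_\varnothing|\leq C\delta U^2$. For $\delta$ small enough, Eq. \ref{mono} for $A=A_\varnothing$ becomes
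\begin{eqnarray}
\dot A\geq\frac{3\kappa}{4}D,\qquad D\geq\frac{U^2}{16}.
\label{rootmono}
\end{eqnarray}

\subsection{Upper bound on the lifetime}

The initial value of $A$ may be negative, so Eq. \ref{hyp} cannot be used directly. We choose instead the constant reference amplitude $B=U$, and introduce
\begin{eqnarray}
{\cal N}(t)=N_*+N(0)+C_1\int_0^t\sqrt D\,dt',\qquad y=\frac{A}{\sqrt{\cal N}}\equiv U\sinh\phi ,
\end{eqnarray}
with a constant $N_*>0$ to be fixed. Eq. \ref{speed} gives $N\leq{\cal N}$. Since $U/2\leq2\sqrt D$, Eq. \ref{logineq} gives $|A|\leq C\sqrt{{\cal N}D}$, and therefore
\begin{eqnarray}
U\cosh\phi=\sqrt{y^2+U^2}\leq C\sqrt D ,
\label{cosh}
\end{eqnarray}
with constants independent of $N_*$. For $N_*=N_*(\beta,s)$ large enough, we then have
\begin{eqnarray}
\dot y=\frac{\dot A}{\sqrt{\cal N}}-\frac{C_1A\sqrt D}{2{\cal N}^{3/2}}
\geq\frac{D}{\sqrt{\cal N}}\Big(\frac{3\kappa}{4}-\frac{C}{\sqrt{N_*}}\Big)\geq\frac{\kappa D}{2\sqrt{\cal N}} .
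\end{eqnarray}
By Eq. \ref{cosh}, this implies $\dot\phi=\dot y/(U\cosh\phi)\geq c\sqrt{D/{\cal N}}$. Using the definition of ${\cal N}$, and Eq. \ref{cosh} once more, we obtain
\begin{eqnarray}
\frac{d\sqrt{\cal N}}{dt}\leq C\dot\phi,\qquad\dot\phi\geq\frac{cU\cosh\phi}{\sqrt{\cal N}} .
\end{eqnarray}
Taking $\phi$ as integration variable leads to
\begin{eqnarray}
T\leq\frac CU\int_{\phi(0)}^{\infty}\frac{\sqrt{{\cal N}(0)}+\phi-\phi(0)}{\cosh\phi}\,d\phi
\leq\frac CU\Big[1+\sqrt{{\cal N}(0)}+|\phi(0)|\Big].
\end{eqnarray}
By Eq. \ref{Ndef} and $|y(0)|\leq CS_0$, both ${\cal N}(0)$ and $|\phi(0)|$ are at most $C[1+\ln(S_0/U)]$. We conclude that
\begin{eqnarray}
T\leq T_1=\frac CU\Big[1+\ln\frac{S_0}{U}\Big].
\label{T1}
\end{eqnarray}
For $\nu=0$ this holds for every $T<T_*$, which proves part (i).

\section{Dynamics near the singularity}
\label{sec_rate}

\subsection{Amplitude of a cell in terms of the remaining time}

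Consider any cell $j$ and any time $t_0<T$. Eqs \ref{Vbound} and \ref{weak} give $\int_0^T|V_j|\,dt\leq CU\leq CS_0$. For $t\geq t_0$, Eqs \ref{mono} and \ref{cost} then yield
\begin{eqnarray}
A_j(t)\geq-CS_0+\kappa\int_0^tD_j\,dt'\geq-CS_0+\frac{\kappa}{10}\big[r_j(t_0)-S_0\big]+\kappa\int_{t_0}^tD_j\,dt' .
\end{eqnarray}
Hence there is a constant $C_2\geq1$ such that Eq. \ref{hyp} holds with $M=\kappa r_j(t_0)/20$ whenever $r_j(t_0)\geq C_2S_0$. By Eqs \ref{noreturn} and \ref{Ndef}, every cell satisfies at every time $t<T$ the alternative
\begin{eqnarray}
r_j(t)<C_2S_0\qquad\mbox{or}\qquad r_j(t)\leq\frac{C}{T-t}\Big[1+\ln\frac{S(t)}{2^{s|j|}r_j(t)}\Big].
\label{clock}
\end{eqnarray}

\subsection{Dynamics for the H\"older norm}

Set $\sigma_j=2^{s|j|}r_j$ and $Z=\sup_{t\leq T}\sup_jr_j(t)$. The growth of $S$ is due to the cells with $\sigma_j(t)>S(t)/2$. For these cells the logarithm in Eq. \ref{clock} is at most $\ln2$, so that
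\begin{eqnarray}
r_j(t)\leq\lambda(t)\equiv C_2S_0+C\min\Big(Z,\frac{1}{T-t}\Big).
\end{eqnarray}
Their parents satisfy $|z_p|\leq2^{-s(|j|-1)}S\leq2^{s+1}r_j$. Eq. \ref{rdyn} thus gives $\dot r_j\leq Cr_j^2$, and so
\begin{eqnarray}
\dot\sigma_j\leq C\lambda S\qquad\mbox{whenever }\sigma_j>S/2 .
\label{sigmadyn}
\end{eqnarray}

Now fix any $j$ and any $t\leq T$. Let $\tau$ be the supremum of the times in $[0,t]$ at which $\sigma_j\leq S/2$, with $\tau=0$ if there are none. Then $\sigma_j(\tau)\leq\max(S_0,S(t)/2)$, and Eq. \ref{sigmadyn} holds between $\tau$ and $t$. Therefore
\begin{eqnarray}
\sigma_j(t)\leq S_0+\frac{S(t)}{2}+C\int_0^t\lambda S\,dt' .
\end{eqnarray}
The right-hand side is non-decreasing in $t$, so it also bounds $S(t)$. After absorbing $S(t)/2$, the Gronwall lemma gives $S(t)\leq2S_0\exp\big(C\int_0^t\lambda\,dt'\big)$.

We bound the minimum in $\lambda$ either by $1/(T-t)$ or by $2Z/[1+Z(T-t)]$, and we use $T\leq T_1$. This gives an exponent $q=q(\beta,s)\geq1$ such that
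\begin{eqnarray}
S(t)\leq K\Big(\frac{T}{T-t}\Big)^q,\qquad S(T)\leq K(1+ZT)^q ,
\label{poly}
\end{eqnarray}
with $K=2S_0e^{CS_0T_1}$. The second bound is polynomial in the largest gradient, whereas the standard estimate of Eq. \ref{bkm} is exponential.

\subsection{Blow-up rates in the absence of viscosity}

For $\nu=0$, we let $T\to T_*$ in Eqs \ref{clock} and \ref{poly}. The first bound of Eq. \ref{poly} gives the estimate of $\|z\|_s$ in Eq. \ref{res_rate}. In Eq. \ref{clock}, the logarithm is at most $\ln(S(t)/S_0)$ for the cells with $r_j\geq C_2S_0$. Hence
\begin{eqnarray}
\|z(t)\|_0\leq C_2S_0+\frac{C}{T_*-t}\Big[1+\ln\frac{K}{S_0}+q\ln\frac{T_*}{T_*-t}\Big].
\end{eqnarray}
The last term dominates near $T_*$. The lower bound on $\|z\|_0$ is Eq. \ref{lower}, and part (ii) follows.

The definition of the norms gives $\|z\|_0^{s+\gamma}\leq\|z\|_s^{\gamma}\,\|z\|_{-\gamma}^{s}$. For $\gamma=s/(2q)$, part (ii) then implies
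\begin{eqnarray}
\|z(t)\|_{-\gamma}\geq\|z(t)\|_0^{1+\frac{1}{2q}}\,\|z(t)\|_s^{-\frac{1}{2q}}\geq K^{-1}(T_*-t)^{-\frac12-\frac{1}{2q}} .
\end{eqnarray}
Since $T_*-t\leq T_1$, this proves part (iii).

\subsection{Link with the soliton-like pulses}

Let $n(t)$ be the generation of any cell with $|z_j(t)|\geq\|z(t)\|_0/2$. Energy conservation gives $|z_j|\leq(4b)^{n/2}U$, and by definition $|z_j|\leq2^{-sn}\|z\|_s$. Combining these with Eq. \ref{res_rate}, we obtain near $T_*$
\begin{eqnarray}
\frac{2}{\ln(4b)}\ln\frac{T_*}{T_*-t}-K\ \leq\ n(t)\ \leq\ \frac{q-1}{s\ln2}\ln\frac{T_*}{T_*-t}+K .
\end{eqnarray}
The self-similar pulses of \cite{dombre} have amplitude of order $1/(T_*-t)$, and they move through the generations at constant speed in the logarithmic time $-\ln(T_*-t)$. Every smooth flow of the vectorial tree model therefore has this amplitude up to a logarithm, and its strongest eddy moves at a mean speed confined between two positive constants.

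\section{Dynamics with viscosity or with forcing}
\label{sec_visc}

\subsection{Growth of the gradients with the Reynolds number}

Let $s>2$, and take $\nu$ small enough that
\begin{eqnarray}
S_\nu\equiv\frac{\delta U^2}{\nu_0(1+2UT_1)}>S_0 .
\end{eqnarray}
Eq. \ref{rdyn} gives $\dot\sigma_j\leq2^{s+3}S^2$ for all cells, so $S(t)$ is continuous while the solution is regular.

Suppose that $S$ does not reach $S_\nu$ by the time $2T_1$. The solution is then regular on $[0,2T_1]$ and satisfies Eq. \ref{weak} with $T=2T_1$, which contradicts Eq. \ref{T1}. So there is a first time $T\leq2T_1$ with $S(T)=S_\nu$. Eq. \ref{weak} holds for this $T$, hence $T\leq T_1$, and Eq. \ref{poly} gives
\begin{eqnarray}
S_\nu\leq K(1+ZT_1)^q .
\end{eqnarray}
Since $S_\nu$ is proportional to $1/\nu$ and $Z\leq2\sup_{t\leq T}\|z(t)\|_0$, this proves part (iv).

\subsection{Forcing at the integral scale}
\label{sec_force}

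Let $\nu=0$, and let a continuous force $\vec f(t)$ act on the root. The force does not enter the equations of the other cells, so sections \ref{sec_subtree} and \ref{sec_front} remain valid for every $j\neq\varnothing$.

Suppose that the solution is regular on every $[0,T]$. If $A_j(t_0)>0$ for some $j\neq\varnothing$, then Eq. \ref{mono} gives Eq. \ref{hyp} with $M=A_j(t_0)$. Eq. \ref{noreturn} would then bound $T$, which is impossible. So $A_j\leq0$ at all times, and Eq. \ref{mono} gives $\kappa\int_0^\infty D_j\,dt\leq|A_j(0)|$. By Eqs \ref{rdef} and \ref{poincare}, the children of the root satisfy $r_\varnothing^2\leq2\langle D_c\rangle$. Hence, whatever the force,
\begin{eqnarray}
\int_0^\infty r_\varnothing^2\,dt\leq CS_0 .
\label{integrable}
\end{eqnarray}

Under a constant injected power, $r_\varnothing^2$ grows linearly in time, which contradicts Eq. \ref{integrable}. Under a constant non-zero force, $\dot z_\varnothing$ equals a non-zero constant plus a term bounded by $Cr_\varnothing^2$. Eq. \ref{integrable} then makes $|z_\varnothing|\leq r_\varnothing$ grow linearly, which is again a contradiction. This proves part (v).

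\section{Conclusions}
\label{sec_conclusion}

The vectorial tree model of \cite{monthus} always produces a cascade from non-zero smooth data, and so does its volume-preserving version of Eq. \ref{liouville}. Without viscosity, the infinitely small scales are reached in finite time, at the self-similar rate up to a logarithm. Two properties are responsible:

(i) each cell carries an observable $A_j$ that can only increase, and that must increase when the cell receives energy;

(ii) the mean front of the cascade advances no faster than the square root of the production rate of $A_j$.

The constants in the theorem do not depend on the branching number. The proof also never uses the number of components of $\vec\omega_j$. It therefore covers the isotropic version of Eqs \ref{adyn} and \ref{wdyn}, where $\vec\omega_j$ is an unconstrained 3D vector.

Several questions remain open. The exponent $\gamma$ obtained here is small, and it does not reach the Onsager value $h=1/3$ that is known for continued solutions of some scalar models \cite{JL,survey}. In particular, anomalous dissipation in the presence of vorticity is not established. We have not decided whether the logarithm in Eq. \ref{res_rate} is needed, whether the vorticity itself must diverge, or what happens at $|\beta|=4$. The chaotic and multifractal properties after $T_*$ will require other methods.

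\appendix

\section{Reminder on the local existence of regular solutions}
\label{app}

The following facts are standard for shell models \cite{KZ,CLT}. The quadratic part of Eqs \ref{adyn} and \ref{wdyn} can be written as ${\cal B}(z,z)$ with ${\cal B}$ symmetric and bilinear. It involves only adjacent generations, and the children enter through their mean. For every $s\geq0$, uniformly in $b$, one therefore has
\begin{eqnarray}
\|{\cal B}(z,z')\|_s\leq C\|z\|_0\|z'\|_s .
\end{eqnarray}
The unforced dynamics is equivalent to
\begin{eqnarray}
z_j(t)=e^{-\nu_04^{|j|}t}z_j(0)+\int_0^te^{-\nu_04^{|j|}(t-t')}\,{\cal B}_j\big(z(t'),z(t')\big)\,dt' .
\label{duhamel}
\end{eqnarray}
Consider the families of continuous functions $z_j(t)$ with $\|z(t)\|_s\leq2\|z(0)\|_s$ on a time interval of length $c/\|z(0)\|_s$. On this set the right-hand side of Eq. \ref{duhamel} is a contraction. There is thus a unique regular solution, which can be continued as long as $\|z\|_s$ stays bounded.

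Eq. \ref{duhamel} and the Gronwall lemma give the analog of the Beale-Kato-Majda estimate \cite{BKM},
\begin{eqnarray}
\|z(t)\|_s\leq\|z(0)\|_s\exp\Big(C\int_0^t\|z(t')\|_0\,dt'\Big).
\label{bkm}
\end{eqnarray}
Restarting Eq. \ref{duhamel} at time $t$ gives $\|z(t')\|_0\leq\|z(t)\|_0+C\int_t^{t'}\|z\|_0^2\,dt''$. So $\|z\|_0$, and by Eq. \ref{bkm} also $\|z\|_s$, stays bounded during a further time $c/\|z(t)\|_0$. If $T_*$ is finite, it follows that
\begin{eqnarray}
\|z(t)\|_0\geq\frac{c}{T_*-t}.
\label{lower}
\end{eqnarray}

\end{document}
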